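\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bF}{\breve F}
\newcommand{\kk}{\mathbf k}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkh}{\mathfrak h}
\newcommand{\fkC}{\mathfrak C}
\newcommand{\Stop}{\Sigma^{\mathrm{top}}}
\newcommand{\df}{\mathrm{def}_G(b)}

\newtheorem*{introthmA}{Theorem A}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsubsection}

\begin{document}

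\title[Folded paths and component stabilizers]{Folded paths and component stabilizers for affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne--Lusztig varieties, parahoric subgroups, folded galleries}

\begin{abstract}
He, Zhou and Zhu proved that a top-dimensional irreducible component of an affine Deligne--Lusztig variety $X_\mu(b)$ has a very special parahoric subgroup of $J_b(F)$ as its stabilizer. We give a short proof, which treats all $(G,\mu,b)$ at once and reads off the stabilizer from one folded path in the apartment. It does not use the Chen--Zhu conjecture, harmonic analysis, or the tables of local Dynkin diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Irreducible components and their stabilizers}
Let $F$ be a non-archimedean local field, $\bF$ the completion of its maximal unramified extension, and $\sigma$ the Frobenius. Let $G$ be a quasi-split, tamely ramified, connected reductive group over $F$. If $F$ has positive characteristic, assume that the characteristic does not divide $|\pi_1(G_{\mathrm{ad}})|$. A dominant coweight $\mu$ and an element $b\in G(\bF)$ define an affine Deligne--Lusztig variety $X_\mu(b)$ in the affine Grassmannian of $G$. The $\sigma$-centralizer $J_b(F)$ permutes the set $\Stop(X_\mu(b))$ of its top-dimensional irreducible components. Through $p$-adic uniformization, this action governs the components of basic loci of Shimura varieties; see \cite[\S5]{HZZ}.

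Our purpose is to give a simpler proof of the following theorem. It was conjectured by X.~Zhu and is the main theorem of He--Zhou--Zhu \cite{HZZ}, whose hypotheses we have kept.

\begin{introthmA}[See Theorem \ref{thm:main} and \S\ref{sss:volume}]
The stabilizer in $J_b(F)$ of any $Z\in\Stop(X_\mu(b))$ is a very special parahoric subgroup. It has maximal volume among the parahoric subgroups of $J_b(F)$.
\end{introthmA}

So $\Stop(X_\mu(b))$ is a disjoint union of sets $J_b(F)/\CJ$ with $\CJ$ very special, one for each orbit. For unramified $G$ the orbits are labelled by a Mirkovi\'c--Vilonen basis. This labelling is the Chen--Zhu conjecture, proved in \cite{Nie,ZZ}, and it plays no part in our argument.

\subsection{Earlier proofs}
We know of two proofs of Theorem A. The one in \cite{HZZ} reduces to basic $b$ in an unramified adjoint group in characteristic $0$, and finds one component with the right stabilizer by a refined Deligne--Lusztig reduction. It reaches the other components through the Chen--Zhu conjecture and the twisted orbital integrals of \cite{ZZ}, which depend on the base change fundamental lemma. Types $A$ and $E_6$ need a separate argument.

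Nie's proof \cite[Theorems 0.11 and 0.12]{Nie} is written for unramified $G$ and needs no harmonic analysis. It reduces to basic $b$, and then to minuscule $\mu$ by convolution and the geometric Satake correspondence. Groups without non-zero minuscule coweights are covered by the work of Xiao--Zhu \cite{XZ}. The minuscule case is settled by a combinatorial study of ``small'' cocharacters.

Both proofs start from two earlier results: the dimension formula for $X_\mu(b)$, and the fact that every stabilizer is a parahoric subgroup of some type. These are the only results on affine Deligne--Lusztig varieties that we use, beyond their being locally of finite type. We make no reduction on $F$, $G$, $\mu$ or $b$.

\subsection{The proof of Theorem A}
For this sketch let $b$ be basic. We choose it so that $\phi=b\sigma$ preserves the standard apartment and an alcove $\fka$, and we write $\theta$ for the linear part of $\phi$. A general point of $Z$ lies in the Iwahori orbit of some coweight $\lambda$. Retracting the segment from that point to its image under $\phi$ gives a folded path $\pi$ from $\lambda$ to $\phi\lambda$. Seen from a point $x\in\fka$, a point $y$ of $\pi$ lies in some Weyl chamber, namely the one containing $y-x$. There are three steps.

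\begin{enumerate}
\item Each change of this chamber along $\pi$ lowers the upper bound for $\dim Z$ by $1/2$. Since $Z$ has top dimension, every chamber $C$ that occurs is \emph{tight}: the distance from $C$ to $\theta C$ has its least possible value, the defect of $b$.
\item Translate $Z$ by $J_b(F)$ to bring $\lambda$ as near to $\fka$ as possible. Let $K$ be the set of $\phi$-orbits of simple affine roots that are $\le0$ at $\lambda$. Then $\pi$ touches a wall from each orbit in $K$, and the stabilizer of $Z$ has type $K$.
\item At such a point of contact, the wall gives a simple root of a tight chamber. An elementary lemma on root systems then shows that $K$ is very special.
\end{enumerate}

The closest earlier work is \cite{Nie}. For basic $b$, the chamber of $\lambda$ and the set $K$ appear there as $\epsilon_\lambda$ and $\Pi(\lambda)$. If $\mu$ is also minuscule, our estimate is a form of \cite[Proposition 2.9]{Nie} and our description of the stabilizer is Nie's; Shimada \cite{Shi} develops this case further. The way we use the Lang map comes from \cite{GHKR06,GHKR10}, and for irreducible components from \cite{XZ,HV,Nie}. The folding procedure is that of \cite{GL,PRS}. Its path versions are in \cite{KM,BGR}, and it is applied to affine Deligne--Lusztig varieties in \cite{MST}. What we add is the estimate in (1), for arbitrary $\mu$ and $b$ and at every point of the path, together with its use in (2) and (3).

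\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation, states the two results that we quote, and studies tight chambers. Section \ref{sec:paths} proves the estimate for folded paths and relates it to $X_\mu(b)$. Theorem A is proved in \S\ref{sec:main}.

\section{Affine Deligne--Lusztig varieties and root systems}\label{sec:prelim}

We use the standard facts of Bruhat--Tits theory as found in \cite{Tits,HR,Ric}.

\subsection{The affine Grassmannian}

\subsubsection{}
Let $\mathbb F_q$ and $\kk$ be the residue fields of $F$ and $\bF$, and $\Gamma_0$ the inertia group. We replace $\kk$-schemes by their perfections and identify them with their sets of $\kk$-points. Let $T$ be the centralizer of a maximal $F$-split torus of $G$, and put $\Lambda=X_*(T)_{\Gamma_0}$. In the corresponding apartment of $G_{\bF}$, take a $\sigma$-fixed special point as origin, and let $\breve\CK$ be its parahoric subgroup. The Iwahori--Weyl group is then $\breve W=\Lambda\rtimes\breve W_0$. We identify the apartment with $V=\Lambda\otimes\mathbb R$ so that $t^\lambda$ translates by $\lambda$. We use the same letter for an element of $\Lambda$ and its image in $V$, and for an element of $\breve W$ and a lift to $G(\bF)$.

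There is a reduced root system $\Phi\subset V^*$ such that the walls in $V$ are the zero sets of the \emph{affine roots} $a=\alpha+n$, with $\alpha\in\Phi$ and $n\in\mathbb Z$. We write $\nabla a=\alpha$. A \emph{chamber} is an open Weyl chamber of $\Phi$. Fix a $\sigma$-stable dominant chamber, and let $2\rho$ be the sum of the positive roots. Let $\delta(C,D)$ be the number of root hyperplanes separating two chambers $C$ and $D$. Recall that
\begin{equation}\label{eq:reflect}
\delta(s_\alpha D,C)<\delta(D,C)\quad\text{if $\ker\alpha$ separates $C$ from $D$.}
\end{equation}

Let $U_a\subset G(\bF)$ be the affine root group fixing the half-apartment $a\ge0$. Consider a panel in the wall $a=0$, and let $\fkc^\pm$ be the adjacent alcoves of $V$, with $\pm a>0$ on $\fkc^\pm$. The group $U_a/U_{a+1}\cong\mathbb A^1$ acts simply transitively on the alcoves of the building that contain this panel and differ from $\fkc^+$. We fix a morphism $u_a:\mathbb A^1\to U_a$ that is a section of the quotient map.

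\subsubsection{}
Put $\Gr=G(\bF)/\breve\CK$ and $e_\lambda=t^\lambda\breve\CK$ for $\lambda\in\Lambda$. For dominant $\mu\in\Lambda$, put $\Gr_\mu=\breve\CK e_\mu$ and
$$X_\mu(b)=\{g\breve\CK\in\Gr\mid g^{-1}b\sigma(g)\breve\CK\in\Gr_\mu\}.$$
This scheme is locally perfectly of finite type, and $J_b(F)=\{g\in G(\bF)\mid g^{-1}b\sigma(g)=b\}$ acts on it. The \emph{defect} is $\df=\operatorname{rank}_FG-\operatorname{rank}_FJ_b$. We assume throughout that $X_\mu(b)\ne\emptyset$, and we quote the following.

\begin{theorem}\label{thm:inputs}
\leavevmode
\begin{enumerate}
\item $2\dim X_\mu(b)=\langle\mu-\nu,2\rho\rangle-\df$, where $\nu$ is the dominant Newton point of $b$.
\item The stabilizer of an irreducible component of $X_\mu(b)$ is a parahoric subgroup of $J_b(F)$.
\end{enumerate}
\end{theorem}

Part (1) is due to \cite{GHKR06,Vie,Ham,Zhu}, and in this generality to He \cite[Theorem 2.29]{He16}. Part (2) is \cite[Theorem 3.1.1 and Proposition 3.1.4]{ZZ}. It is written there for unramified $G$, but the proof covers our groups unchanged, and it is used in this generality in \cite{HZZ}. That proof passes to the affine flag variety and applies the Deligne--Lusztig reduction and \cite[Theorem 4.8]{He14}. It does not say which parahoric subgroups occur.

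\subsection{Very special parahoric subgroups of $J_b(F)$}

\subsubsection{}
Let $M$ be the Levi subgroup centralizing $\nu$. Its roots form $\Phi_M=\{\alpha\in\Phi\mid\alpha(\nu)=0\}$, and its affine roots are the $a$ with $\nabla a\in\Phi_M$. Let $\fka\subset V$ be a $\sigma$-stable alcove \emph{for $M$}, with set of simple affine roots $\Pi$. By Kottwitz's classification \cite{Kot}, $b$ is $\sigma$-conjugate to a basic element of $M(\bF)$ with Newton point $\nu$. We may therefore assume that $b$ lifts an element of the Iwahori--Weyl group of $M$ that preserves $\fka$ and has Newton point $\nu$.

Write $\phi=b\sigma$. It acts on $G(\bF)$ by $g\mapsto b\sigma(g)b^{-1}$, and it acts on $\Gr$, on $\Lambda=\breve W/\breve W_0$ and on $V$. We have $\phi(e_\lambda)=e_{\phi\lambda}$ and $J_b(F)=M(\bF)^\phi$. On $V$, a suitable power $\phi^n$ is the translation by $n\nu$. The linear part $\theta\in\breve W_0\sigma$ of $\phi$ has finite order and fixes $\nu$.

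The affine space $\CA=\{x\in V\mid\phi x=x+\nu\}$ has direction $V^\theta$ and is an apartment of $J_b$ over $F$. In particular
$$\df=\dim V^\sigma-\dim V^\theta.$$
Fix an inner product on $V$ invariant under $\breve W_0$ and $\sigma$. For $\alpha\in\Phi$, let $k(\alpha)$ be the size of its $\theta$-orbit and $\bar\alpha$ the average of this orbit. Thus $\bar\alpha$ is $\alpha$ composed with the orthogonal projection onto $V^\theta$. Put
$$\Phi_0=\{\alpha\in\Phi\mid\bar\alpha=0\}\subset\Phi_M.$$

\subsubsection{}
Let $\Delta$ be the set of $\phi$-orbits $O\subset\Pi$ whose reflections generate a finite group $W_O$. These are the orbits whose gradients lie outside $\Phi_0$, and they are the vertices of the relative local Dynkin diagram of $J_b$. The members of $O$ have a common zero set $\fkh_O$ in $\CA$. The $\fkh_O$ are the walls of the alcove $\fka\cap\CA$. Every wall in $\CA$ is the image of some $\fkh_O$ under the affine Weyl group $W_J$ of $J_b$, which is the centralizer of $\phi$ in the affine Weyl group of $M$.

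For a wall $\fkh$ in $\CA$, let $d(\fkh)$ be the number of walls of $M$ in $V$ that contain $\fkh$. This function is $W_J$-invariant, and $d(\fkh_O)$ is the length of the longest element of $W_O$.

Let $K\subset\Delta$ contain no connected component of the diagram. It determines a finite group $W_K$ generated by the $W_O$ with $O\in K$, a $\phi$-stable parahoric subgroup $\breve\CP_K\subset M(\bF)$, and a parahoric subgroup $\CP_K=\breve\CP_K^\phi$ of $J_b(F)$. We write $\CI=\CP_\emptyset$.

\begin{definition}\label{def:vs}
A subset $K\subset\Delta$ is \emph{special} if the $\fkh_O$ with $O\in K$ are the walls of a translate of a Weyl chamber of $J_b$. It is \emph{very special} if it maximizes $\sum_{O\in K}d(\fkh_O)$ among the special subsets. A parahoric subgroup of $J_b(F)$ is \emph{very special} if it is conjugate to $\CP_K$ for a very special $K$.
\end{definition}

A subset is special exactly when its complement consists of one special vertex from each connected component of $\Delta$. It is very special when each of these vertices minimizes $d$ among the special vertices of its component. So this is the definition of \cite[\S2.2]{HZZ}.

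The integer $d(\fkh)$ can be recovered from a single root. For $\beta\in\Phi\setminus\Phi_0$ put
$$d(\beta)=\frac{k(\beta)}2+\frac1{\bar\beta(\beta^\vee)}.$$
Here $\bar\beta(\beta^\vee)=2|\bar\beta|^2/|\beta|^2>0$, and $d(-\beta)=d(\beta)$.

\begin{lemma}\label{lem:d}
If $a\in O\in\Delta$ and $w\in W_J$, then $d(w\fkh_O)=d(\nabla(wa))$.
\end{lemma}

\begin{proof}
Since $w$ commutes with $\phi$, we may take $w=1$. Put $\beta=\nabla a$ and $k=k(\beta)=|O|$. The Dynkin diagram of $O$ is a forest with a vertex-transitive automorphism, so it has type $A_1^k$ or $A_2^{k/2}$. In the first case $\bar\beta(\beta^\vee)=2/k$ and $d(\fkh_O)=k$. In the second, $\bar\beta(\beta^\vee)=1/k$ and $d(\fkh_O)=3k/2$.
\end{proof}

\subsection{Tight chambers}

\subsubsection{}\label{sss:adapted}
Call a chamber $C$ \emph{adapted} if $\overline C$ contains a vector $u\in V^\theta$ on which only the roots in $\Phi_0$ vanish. Such chambers exist. If $C$ is adapted, then $\Phi_0$ is generated by simple roots of $C$. Write $\theta=w\sigma_C$, where $w\in\breve W_0$ and $\sigma_C$ is the $\breve W_0$-conjugate of $\sigma$ that preserves $C$. Both $u$ and $w^{-1}u=\sigma_Cu$ lie in $\overline C$. Hence $w$ fixes $u$, so it belongs to the Weyl group $W(\Phi_0)$.

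It follows that $V^\theta$ is the subspace of $V^{\sigma_C}$ cut out by $\Phi_0$. Simple roots from distinct $\sigma_C$-orbits are linearly independent on $V^{\sigma_C}$. We deduce:
\begin{enumerate}
\item[(a)] $\df$ is the number of $\sigma_C$-orbits of simple roots in $\Phi_0$;
\item[(b)] on the other simple roots, $\alpha\mapsto\bar\alpha$ is constant on $\sigma_C$-orbits, and its values on the distinct orbits are linearly independent.
\end{enumerate}
Note also that $\theta$ and $\sigma_C$ permute the irreducible components of $\Phi_0$ in the same way.

For any chamber $C$, a \emph{descent} is a root $\alpha$ such that $\alpha>0$ and $\theta\alpha<0$ on $C$. There are $\delta(C,\theta C)$ descents. The next lemma is a variant of a classical property of Coxeter elements \cite{Kos,Spr}.

\begin{lemma}\label{lem:tight}
Every chamber $C$ satisfies $\delta(C,\theta C)\ge\df$. Suppose that equality holds, in which case we call $C$ \emph{tight}. Then each $\theta$-orbit in $\Phi_0$ contains exactly one descent, each $\theta$-orbit outside $\Phi_0$ has constant sign on $C$, and $C$ is adapted.
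\end{lemma}

\begin{proof}
We first show that $\theta$ has at least $\df$ orbits on $\Phi_0$. The affine roots with gradient in $\Phi_0$ form an affine root system. Its alcove containing $\fka$ is $\phi$-stable, so $\phi$ preserves the corresponding height function. Assign to $\gamma\in\Phi_0$ the height of the smallest affine root with gradient $\gamma$ that is positive on $\fka$. This number is $\theta$-invariant, and on an irreducible component of rank $r$ it takes each of the values $1,\dots,r$. The $\theta$-translates of this component thus contain at least $r$ orbits of roots. By (a), applied to any adapted chamber, they contribute at most $r$ to $\df$.

Each orbit in $\Phi_0$ sums to zero, so it contains a descent. This proves the inequality. If equality holds, each of these orbits has one descent and the other orbits have none. In that case, let $u$ be the $\theta$-average of some $\xi\in C$. For $\alpha\notin\Phi_0$, the number $\alpha(u)=\bar\alpha(\xi)$ is non-zero and has the sign of $\alpha(\xi)$. So $C$ is adapted.
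\end{proof}

\begin{lemma}\label{lem:simple}
Let $\alpha\notin\Phi_0$ be a simple root of a tight chamber $C$. If $\beta\in\Phi$ and $\bar\beta$ is a non-zero multiple of $\bar\alpha$, then $d(\beta)\le d(\alpha)$.
\end{lemma}

\begin{proof}
We may assume that $\beta>0$ on $C$. Let $S$ be the $\sigma_C$-orbit of $\alpha$. By (b), the support of $\beta$ meets $S$ and is contained in $S\cup\Phi_0$. Expand $\beta$ in simple roots and $\beta^\vee$ in simple coroots, and let $m,m'\ge1$ be the sums of the coefficients indexed by $S$. The form $\bar\alpha$ is invariant under $\sigma_C$ and $W(\Phi_0)$, since these fix $V^\theta$ pointwise. Hence
$$\bar\beta(\beta^\vee)=mm'\,\bar\alpha(\alpha^\vee)\ge\bar\alpha(\alpha^\vee).$$
It remains to show that $k(\beta)\le k(\alpha)$. We put $k=k(\alpha)$ and show that $\theta^k\beta=\beta$.

Let $\gamma\in\Phi_0$ be a root not orthogonal to $\alpha$, and put $f(i)=(\theta^i\gamma,\alpha)$. The function $f$ is periodic modulo $g=\gcd(k,k(\gamma))$. It is non-zero and has mean zero, so it takes both signs in each period. The simple roots in $\Phi_0$ pair non-positively with $\alpha$. Therefore $\theta^i\gamma$ is positive on $C$ when $f(i)<0$, and negative when $f(i)>0$. So the orbit of $\gamma$ has at least $k(\gamma)/g$ descents. By Lemma \ref{lem:tight} we get $k(\gamma)=g$, and thus $\theta^k\gamma=\gamma$.

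A component of $\Phi_0$ that is not orthogonal to $\alpha$ is spanned by such roots $\gamma$: take the sums of simple roots along paths in its diagram that start at a neighbour of $\alpha$. Hence $\theta^k$ is the identity on this component and on its $\theta$-translates. In other words, $\theta^k$ is the identity on the union $\Psi$ of the components of $\Phi_0$ that are not orthogonal to $S$.

Now $\theta^i\alpha\in W(\Phi_0)\sigma_C^i\alpha$, so $\theta^i\alpha-\sigma_C^i\alpha$ lies in the span of $\Psi$. Thus $\theta^k$ also fixes each root in $S$. The support of $\beta$ is connected and meets $S$, so it lies in $S\cup\Psi$. Hence $\theta^k\beta=\beta$.
\end{proof}

\section{Folded paths and the Lang map}\label{sec:paths}

\subsection{Orbits in the affine Grassmannian}

\subsubsection{}
Let $N$ be the unipotent subgroup of $G$ given by the roots $\alpha$ with $\alpha(\nu)<0$. Put $H_K=\breve\CP_KN(\bF)$ and $H=H_\emptyset$. These groups are $\phi$-stable, and $\Gr=\coprod_{\lambda\in\Lambda}He_\lambda$. If $b$ is basic, then $N=1$ and $H$ is an Iwahori subgroup.

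Call an affine root $a$ \emph{positive} if $U_a\subset H$. This means that either $\nabla a(\nu)<0$, or $a$ is an affine root of $M$ that is positive on $\fka$. For $y\in V$, let $\ell_M(y)$ be the number of positive affine roots $a$ of $M$ with $a(y)<0$, and put
$$\ell(y)=\ell_M(y)+\sum_{\alpha(\nu)>0}\lceil\alpha(y)\rceil.$$
Then $\ell(y')-\ell(y)$ is the number of positive $a$ with $a(y')<0\le a(y)$, minus the number of positive $a$ with $a(y)<0\le a(y')$. The function $\ell_M$ is $\phi$-invariant. The linear form $\sum_{\alpha(\nu)>0}\alpha$ is $\theta$-invariant, and the $\theta$-average of $\phi\lambda-\lambda$ is $\nu$. Hence
\begin{equation}\label{eq:shift}
\ell(\phi\lambda)-\ell(\lambda)=\langle\nu,2\rho\rangle\qquad(\lambda\in\Lambda).
\end{equation}

Let $x\in\fka$ and $y\in V$, and suppose that no root of $M$ vanishes on $y-x$. We then write $C_x(y)$ for the chamber containing $y-x+R\nu$ for all $R\gg0$. From the definitions,
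\begin{equation}\label{eq:sign}
\text{if $a$ is positive and $a(y)=0$, then $\nabla a<0$ on $C_x(y)$.}
\end{equation}
Roots take integer values on $\Lambda$. So for $\lambda\in\Lambda$ the chamber $C(\lambda)=C_x(\lambda)$ is always defined and is independent of $x$. It satisfies $C(\phi\lambda)=\theta C(\lambda)$. Let $D$ be a chamber, and $\fkc$ the alcove of $G$ in $\lambda-D$ whose closure contains $\lambda$. By \eqref{eq:sign}, the value of $\ell$ on $\fkc$ is
\begin{equation}\label{eq:alcove}
\ell(\fkc)=\ell(\lambda)+\delta(D,C(\lambda)).
\end{equation}

\subsubsection{}\label{sss:residue}
The reductive quotient $\overline\CP_K$ of $\breve\CP_K$ is also a quotient of $H_K$, and $H$ is the preimage of a $\phi$-stable Borel subgroup $B\subset\overline\CP_K$. Let $B^-$ be the opposite Borel subgroup. The stabilizer of $e_\lambda$ in $H_K$ is generated by the parahoric subgroup of $T(\bF)$ and the $U_a\subset H_K$ with $a(\lambda)\ge0$. Its image in $\overline\CP_K$ is a parabolic subgroup $Q_\lambda$, so there is an $H_K$-equivariant morphism
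$$r_\lambda:H_Ke_\lambda\longrightarrow\overline\CP_K/Q_\lambda.$$
The preimages of the $B$-orbits are the sets $He_{\lambda'}$ with $\lambda'\in W_K\lambda$.

Suppose that $a(\lambda)\le0$ for all $a\in O\in K$. Then $Q_\lambda\supset B^-$, with equality if all these inequalities are strict. Moreover $\lambda$ is the antidominant element of $W_K\lambda$. Thus in this case
\begin{equation}\label{eq:open}
He_\lambda\text{ is open in }H_Ke_\lambda,\quad\text{and}\quad\ell_M(\lambda')<\ell_M(\lambda)\ \text{ for }\lambda'\in W_K\lambda\setminus\{\lambda\}.
\end{equation}

\subsection{The dimension estimate}

\begin{proposition}\label{prop:paths}
Let $\lambda\in\Lambda$. The set $t^\lambda\Gr_\mu$ is contained in a finite union of constructible sets $E_\pi$. Each is attached to a continuous path $\pi$ in $V$ from $\lambda$ to some $\lambda'\in\Lambda$, and has the following properties.
\begin{enumerate}
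\item $E_\pi\subset U_{a_1}\cdots U_{a_n}e_{\lambda'}$, where each $a_i$ is a positive affine root that vanishes at some point of $\pi$.
\item If $C=C_x(y)$ with $x\in\fka$ and $y$ on $\pi$, then
$$2\dim E_\pi\le\langle\mu,2\rho\rangle+\ell(\lambda')-\ell(\lambda)-\delta(C(\lambda),C)-\delta(C,C(\lambda')).$$
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, alcoves other than $\fka$ are alcoves of $G$.

\emph{The straight gallery.} Choose a small general vector $\xi\in C(\lambda)$. Let $\fkc_0$ be the alcove containing $\lambda-\xi$, and $I_0$ its Iwahori subgroup. The set $t^\lambda\Gr_\mu$ is the union of the orbits $I_0e_{\lambda+\eta}$ for $\eta\in\breve W_0\mu$. Fix $\eta$, and let $D_0$ be the chamber containing $\eta+\xi$. Its closure contains $\eta$.

The open segment from $\lambda-\xi$ to $\lambda+\eta$ runs through alcoves $\fkc_0,\dots,\fkc_n$, crossing one wall at a time. The $i$-th wall crossed contains a point $\lambda+t_i\eta$, and $0\le t_1\le\dots\le t_n<1$ because $\xi$ is small. A root $\alpha$ with $\alpha(\eta)>0$ accounts for $\alpha(\eta)$ of these walls if $\alpha(\xi)>0$, and for $\alpha(\eta)-1$ of them otherwise. Hence
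\begin{equation}\label{eq:n}
n=\langle\mu,2\rho\rangle-\delta(D_0,C(\lambda)).
\end{equation}

\emph{Folding.} Let $g\in I_0$. Starting from $w_0=1$, we construct elements $u_i\in H$ and elements $w_i$ of the affine Weyl group such that $g\fkc_i=u_1\cdots u_iw_i\fkc_i$. Let $a_i$ be the positive affine root that vanishes on the panel between $w_{i-1}\fkc_{i-1}$ and $w_{i-1}\fkc_i$. Call these two alcoves $\fkc^\pm$ according to the sign of $a_i$. The alcove $\fkc=(u_1\cdots u_{i-1})^{-1}g\fkc_i$ contains this panel and differs from $w_{i-1}\fkc_{i-1}$. So we are in one of three cases.
\begin{itemize}
\item[$(+)$] $w_{i-1}\fkc_{i-1}=\fkc^+$, and $\fkc=u_i\fkc^-$ with $u_i\in u_{a_i}(\mathbb A^1)$. Put $w_i=w_{i-1}$.
\item[$(-)$] $w_{i-1}\fkc_{i-1}=\fkc^-$, and $\fkc=\fkc^+$. Put $u_i=1$ and $w_i=w_{i-1}$.
\item[$(0)$] $w_{i-1}\fkc_{i-1}=\fkc^-$, and $\fkc=u_i\fkc^-$ with $u_i\in u_{a_i}(\mathbb A^1)$. Put $w_i=s_{a_i}w_{i-1}$. This is a \emph{fold}.
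\end{itemize}
The element $g^{-1}u_1\cdots u_nw_n$ lies in the Iwahori subgroup of $\fkc_n$, which fixes $e_{\lambda+\eta}$. Thus
$$ge_{\lambda+\eta}=u_1\cdots u_ne_{\lambda'},\qquad\lambda'=w_n(\lambda+\eta).$$

Now fix $\eta$ and the sequence of cases; there are finitely many choices. This determines the $a_i$, the $w_i$ and $\lambda'$. Let $n_+$, $n_-$, $n_0$ be the numbers of steps of each kind. Let $E_\pi$ be the set of points $u_1\cdots u_ne_{\lambda'}$, where $u_i=1$ in case $(-)$ and $u_i\in u_{a_i}(\mathbb A^1)$ otherwise. Put $t_0=0$ and $t_{n+1}=1$, and define
$$\pi(t)=w_i(\lambda+t\eta)\qquad(t_i\le t\le t_{i+1}).$$
We have $a_i(\pi(t_i))=0$, so $\pi$ is well defined and (1) holds.

\emph{Counting.} Let $D_i$ be the image of $D_0$ under the linear part of $w_i$. At step $i$, the number $\ell(w_i\fkc_i)$ changes by $+1$, $-1$ or $0$ according to the case. The last alcove $w_n\fkc_n$ lies in $\lambda'-D_n$. So \eqref{eq:alcove} gives
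$$n_+-n_-=\ell(\lambda')+\delta(D_n,C(\lambda'))-\ell(\lambda).$$
Also $2\dim E_\pi\le2(n_++n_0)=n+(n_+-n_-)+n_0$. In view of \eqref{eq:n}, part (2) follows from the inequality
\begin{equation}\label{eq:drop}
\delta(D_0,C(\lambda))-\delta(D_n,C(\lambda'))\ \ge\ n_0+\delta(C(\lambda),C)+\delta(C,C(\lambda')).
\end{equation}

To prove it, move $x$ slightly, without changing $C$, so that all the $C_x(\pi(t_i))$ are defined. Cut $\pi$ at the times $t_i$ and at $y$, and follow the integer $\delta(D_i,C_x(\pi(t)))$ along the path.

Consider a straight piece from $y_1$ to $y_2$, so that $y_2-y_1\in\overline D_i$. A root that is negative on $C_x(y_1)$ and positive on $C_x(y_2)$ is positive on $y_2-y_1$, hence on $D_i$. So along this piece the integer drops by exactly $\delta(C_x(y_1),C_x(y_2))$.

At a fold, $\nabla a_i$ is positive on $D_{i-1}$, since the direction $w_{i-1}(\eta+\xi)$ leads from $\fkc^-$ to $\fkc^+$. It is negative on $C_x(\pi(t_i))$ by \eqref{eq:sign}. So by \eqref{eq:reflect} the integer drops by at least $1$. At the other steps $D_i=D_{i-1}$. Adding up the drops and using the triangle inequality gives \eqref{eq:drop}.
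\end{proof}

\subsection{Irreducible components under the Lang map}

\subsubsection{}\label{sss:bounded}
Let $z\in\CA$ be a point in the facet of $\CP_K$. Let $N_z$ be the group generated by the $U_a\subset N(\bF)$ with $a(z)\ge0$, and put $H_{K,z}=N_z\rtimes\breve\CP_K$. Then $\phi(H_{K,z})=H_{K,z+\nu}\subset H_{K,z}$. As $z$ moves in the direction $-\nu$, these groups increase and exhaust $H_K$.

Call a subset of $\Gr$ \emph{bounded} if it lies in finitely many $\breve\CK$-orbits. Apply Proposition \ref{prop:paths}(1) to each of these orbits. We see that a bounded set meets only finitely many $H$-orbits, and that its intersection with $H_Ke_\lambda$ lies in $H_{K,z}e_\lambda$ for suitable $z$. An irreducible component $Z$ of $X_\mu(b)$ is bounded, being the closure of a quasi-compact subset. Hence there is a unique $\lambda(Z)\in\Lambda$ such that $Z\cap He_{\lambda(Z)}$ is open and dense in $Z$.

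Fix $\lambda\in\Lambda$ and put $Y_K=t^\lambda\Gr_\mu\cap H_Ke_{\phi\lambda}$. For $h\in H_K$ we have
\begin{equation}\label{eq:lang}
he_\lambda\in X_\mu(b)\iff h^{-1}\phi(h)e_{\phi\lambda}\in Y_K.
\end{equation}
For a component $Z$ with $\lambda(Z)\in W_K\lambda$, define
$$L_K(Z)=\{h^{-1}\phi(h)e_{\phi\lambda}\mid h\in H_K,\ he_\lambda\in Z\}.$$

\begin{lemma}\label{lem:lang}
Let $Z,Z'$ be irreducible components of $X_\mu(b)$ with $\lambda(Z),\lambda(Z')\in W_K\lambda$.
\begin{enumerate}
\item $L_K(Z)$ is an irreducible component of $Y_K$.
\item $L_K(Z)=L_K(Z')$ if and only if $Z'\in\CP_KZ$.
\item If $K=\emptyset$, then $\dim L_\emptyset(Z)=\dim Z+\langle\nu,2\rho\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z$ so far in the direction $-\nu$ that $H_{K,z}e_\lambda$ contains $(Z\cup Z')\cap H_Ke_\lambda$ and $H_{K,z}e_{\phi\lambda}$ contains $Y_K$. It suffices to prove the lemma with $h$ restricted to $H_{K,z}$ in the definition of $L_K$. Indeed, as $z$ moves further, the resulting sets are nested irreducible components of $Y_K$, so they are all equal.

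Divide $H_{K,z}$ by its intersection with a deep Moy--Prasad subgroup at $z$. This gives a connected algebraic group $\mathsf H=\mathsf N\rtimes\mathsf P$ that acts on both orbits. The map $\phi$ induces an endomorphism of $\mathsf H$. It is a Frobenius map on $\mathsf P$, and some power of it is trivial on $\mathsf N$. Put $\CL(h)=h^{-1}\phi(h)$. On $\mathsf N$ the map $\CL$ is an isomorphism of varieties, with inverse $n\mapsto(n\phi(n)\phi^2(n)\cdots)^{-1}$. For $n\in\mathsf N$ and $p\in\mathsf P$ we have
$$\CL(np)=(p^{-1}\CL(n)p)\,\CL(p).$$
By Lang's theorem for $\mathsf P$, the map $\CL:\mathsf H\to\mathsf H$ is therefore a finite \'etale Galois covering. Its group is $\mathsf P^\phi$, acting by left translation. By Lang's theorem for the kernel of $\breve\CP_K\to\mathsf P$, this group is the image of $\CP_K$.

The stabilizers of $e_\lambda$ and $e_{\phi\lambda}$ in $\mathsf H$ are connected, as they are generated by the images of affine root groups and of the parahoric subgroup of $T(\bF)$. So taking preimages under either orbit map preserves irreducible components. By \eqref{eq:lang}, the preimage of $X_\mu(b)$ under $h\mapsto he_\lambda$ is $\CL^{-1}(\widetilde Y)$, where $\widetilde Y$ is the preimage of $Y_K$ under $h\mapsto he_{\phi\lambda}$. Each component of $\CL^{-1}(\widetilde Y)$ maps onto a component of $\widetilde Y$, and the Galois group is transitive on the components with a given image. This proves (1) and (2).

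Comparing the fibres of the two orbit maps gives
$$\dim L_K(Z)-\dim Z=\dim\mathsf He_{\phi\lambda}-\dim\mathsf He_\lambda.$$
The dimension of $\mathsf He_\lambda$ is the number of affine roots $a$ with $U_a\subset H_{K,z}$ and $a(\lambda)<0$. So for $K=\emptyset$ and $z$ far enough, the right side is $\ell(\phi\lambda)-\ell(\lambda)$. Part (3) now follows from \eqref{eq:shift}.
\end{proof}

\section{The stabilizer of a component}\label{sec:main}

\subsection{The main theorem}

\subsubsection{}\label{sss:normal}
Let $Z\in\Stop(X_\mu(b))$. Translating $Z$ by $J_b(F)$ conjugates its stabilizer, and $\ell_M$ takes non-negative integer values. So we may assume that $\lambda=\lambda(Z)$ satisfies
\begin{equation}\label{eq:min}
\ell_M(\lambda)\le\ell_M(\lambda(jZ))\qquad\text{for all }j\in J_b(F).
\end{equation}
For the rest of the paper, put
$$K=\{O\in\Delta\mid a(\lambda)\le0\text{ for all }a\in O\}.$$

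\begin{theorem}\label{thm:main}
The subset $K\subset\Delta$ is very special, and the stabilizer of $Z$ in $J_b(F)$ is $\CP_K$.
\end{theorem}

\subsection{The path of a component}

\subsubsection{}
The set $L_\emptyset(Z)$ is irreducible and lies in $t^\lambda\Gr_\mu\cap He_{\phi\lambda}$. So Proposition \ref{prop:paths} provides a path $\pi$ such that $E_\pi\cap L_\emptyset(Z)$ is dense in $L_\emptyset(Z)$. Since distinct $H$-orbits are disjoint, its end point is $\phi\lambda$. We fix $\pi$ and write $C_0=C(\lambda)$.

\begin{lemma}\label{lem:alltight}
Let $C=C_x(y)$, with $x\in\fka$ and $y$ on $\pi$. Then $C$ is tight, and each root outside $\Phi_0$ has the same sign on $C$ as on $C_0$.
\end{lemma}

\begin{proof}
Combining Proposition \ref{prop:paths}(2), Lemma \ref{lem:lang}(3) and \eqref{eq:shift}, we get
$$2\dim Z\le\langle\mu-\nu,2\rho\rangle-\delta(C_0,C)-\delta(C,\theta C_0).$$
As $Z$ has top dimension, Theorem \ref{thm:inputs}(1) and Lemma \ref{lem:tight} give
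\begin{equation}\label{eq:between}
\delta(C_0,C)+\delta(C,\theta C_0)\le\df\le\delta(C_0,\theta C_0).
\end{equation}
Hence $\delta(C,\theta C)\le\delta(C,\theta C_0)+\delta(\theta C_0,\theta C)\le\df$, and $C$ is tight. Taking $y=\lambda$ shows that $C_0$ is tight. So a root outside $\Phi_0$ has the same sign on $C_0$ and on $\theta C_0$. By \eqref{eq:between}, $C$ lies on a minimal gallery between these two chambers, so the root has that sign on $C$ too.
\end{proof}

\begin{lemma}\label{lem:touch}
For each $O\in K$, some $a\in O$ vanishes at a point of $\pi$.
\end{lemma}

\begin{proof}
Suppose not. Then every $a\in O$ is negative on all of $\pi$, including its end points $\lambda$ and $\phi\lambda$. Apply \S\ref{sss:residue} to the subset $\{O\}$ of $\Delta$, and write $\overline\CP$ for the reductive quotient. We have $Q_\lambda=Q_{\phi\lambda}=B^-$.

No sum of elements of $O$ vanishes anywhere on $\pi$. So the groups $U_{a_i}$ of Proposition \ref{prop:paths}(1) have trivial image in $\overline\CP$. Thus $r_{\phi\lambda}$ maps $E_\pi$ to the base point of $\overline\CP/B^-$, and by density it does the same to $L_\emptyset(Z)$. That is, whenever $h\in H$ and $he_\lambda\in Z$, the image of $h^{-1}\phi(h)$ in $\overline\CP$ lies in $B^-$.

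It follows that $r_\lambda$ maps the irreducible set $Z\cap He_\lambda$ into the finite set $(\overline\CP/B^-)^\phi$, hence to a single point. By Lang's theorem, $\CP_{\{O\}}$ acts transitively on this finite set. So some $j\in\CP_{\{O\}}$ moves our point to the $B$-fixed point, which lies outside the open $B$-orbit. Then $\lambda(jZ)\in W_O\lambda\setminus\{\lambda\}$. By \eqref{eq:open}, this contradicts \eqref{eq:min}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Simple roots}\label{sss:simple}
Let $O\in K$. By Lemma \ref{lem:touch} there are $a\in O$ and $y$ on $\pi$ with $a(y)=0$. Let $x_0$ be a general point of the face $a=0$ of $\fka$, and take $x\in\fka$ close to $x_0$. For $R\gg0$, the vector $y-x_0+R\nu$ lies in the closure of $C_O:=C_x(y)$, and the only roots vanishing on it are $\pm\nabla a$. Together with \eqref{eq:sign}, this shows that
$$\alpha_O:=-\nabla a\quad\text{is a simple root of }C_O.$$
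By Lemma \ref{lem:alltight}, the chamber $C_O$ is tight.

\subsubsection{The subset $K$ is special}
Since $C_0$ is adapted, there is a Weyl chamber $\fkC\subset V^\theta$ of $J_b$ on which each root in $\Phi_M\setminus\Phi_0$ has the same sign as on $C_0$. For $a\in\Pi$ we have $0<a<1$ on $\fka$ and $a(\lambda)\in\mathbb Z$. So $a(\lambda)\le0$ if and only if $\nabla a<0$ on $C_0$. As $C_0$ is tight, this sign is constant on each $O\in\Delta$. Thus for $a\in O\in\Delta$, the gradient $\nabla a$ is negative on $\fkC$ if $O\in K$, and positive on $\fkC$ otherwise.

Let $O\in K$. By Lemma \ref{lem:alltight}, the cone $\overline C_O\cap V^\theta$ is contained in $\overline\fkC$. By \S\ref{sss:adapted}(b), it meets $\ker\alpha_O$ in a face of codimension one in $V^\theta$. So $\fkh_O$ is parallel to a wall of $\fkC$. Distinct $O\in K$ give distinct walls of $\fkC$, because distinct walls of an alcove have distinct inward normals.

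Suppose that some wall of $\fkC$ is not obtained in this way. Choose $u\in\overline\fkC$ lying on every wall of $\fkC$ except that one. Then $\nabla a(u)\ge0$ for all $a\in O\in\Delta$, so the alcove $\fka\cap\CA$ contains a ray of direction $u$. This is impossible, since some root of $J_b$ is non-zero on $u$. Hence the $\fkh_O$ with $O\in K$ are the walls of a cone $v-\fkC$ with $v\in\CA$, and $K$ is special.

\subsubsection{The subset $K$ is very special}
Let $O\in K$, and let $\fkh$ be a wall in $\CA$ parallel to $\fkh_O$. By Lemma \ref{lem:d}, we have $d(\fkh_O)=d(\alpha_O)$, and $d(\fkh)=d(\beta)$ for a root $\beta$ such that $\bar\beta$ is a non-zero multiple of $\bar\alpha_O$. So Lemma \ref{lem:simple} gives
\begin{equation}\label{eq:dmax}
d(\fkh)\le d(\fkh_O).
\end{equation}
Let $K'$ be any special subset. The linear parts of $W_J$ act transitively on the Weyl chambers of $J_b$. So some $w\in W_J$ takes the walls indexed by $K'$ to parallels of the walls indexed by $K$, one for each. By \eqref{eq:dmax} and the $W_J$-invariance of $d$,
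$$\sum_{O\in K'}d(\fkh_O)\le\sum_{O\in K}d(\fkh_O).$$
Thus $K$ is very special.

\subsubsection{The stabilizer is $\CP_K$}
Let $j\in\CP_K$. Then $\lambda(jZ)\in W_K\lambda$, so $\lambda(jZ)=\lambda$ by \eqref{eq:open} and \eqref{eq:min}. By Lemma \ref{lem:lang}, the sets $L_\emptyset(Z)$ and $L_\emptyset(jZ)$ are irreducible components of $Y_\emptyset$. Both lie in the irreducible set $L_K(Z)=L_K(jZ)$. Now $Y_\emptyset$ is open in $Y_K$, by \eqref{eq:open} applied to $\phi\lambda$. So $L_K(Z)\cap Y_\emptyset$ is irreducible, and therefore $L_\emptyset(Z)=L_\emptyset(jZ)$. By Lemma \ref{lem:lang}(2), we get $jZ\in\CI Z$.

Let $\CJ$ be the stabilizer of $Z$. We have shown that $\CP_K=\CI\,(\CP_K\cap\CJ)$. Equivalently, in the reduced building of $J_b(F)$, the group $\CP_K\cap\CJ$ acts transitively on the alcoves around the vertex $v$ of $\CP_K$.

By Theorem \ref{thm:inputs}(2), $\CJ$ is the parahoric subgroup of some point $v'$ of this building. Suppose that $v'\ne v$. Then $\CP_K\cap\CJ$ fixes the segment from $v$ to $v'$. Some closed alcoves around $v$ contain an initial piece of this segment and others do not, which contradicts transitivity. So $v'=v$ and $\CJ=\CP_K$. This proves Theorem \ref{thm:main}. \qed

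\subsection{Maximality of the volume}

\subsubsection{}\label{sss:volume}
Very special parahoric subgroups are known to have maximal volume; see \cite[A.4--A.5]{BP} and \cite[\S2.2]{HZZ}. For $\CP_K$, the comparison made there follows directly from \eqref{eq:dmax}, as we now show.

For alcoves $\fkc,\fkc'$ of $\CA$, let $d(\fkc,\fkc')$ be the sum of $d(\fkh)$ over the walls $\fkh$ that separate them. Let $z\in\CA$, and fix an alcove $\fkc_0$ of $\CA$ around $z$. By \cite[Proposition 1.11]{Ric}, an Iwahori subgroup has index $\sum_\fkc q^{d(\fkc_0,\fkc)}$ in the parahoric subgroup of $z$, where $\fkc$ runs over the alcoves of $\CA$ around $z$.

For each such $\fkc$, choose a regular vector that points from $z$ into $\fkc$. Let $\fkc^*$ be the alcove into which the same vector points from $v$. If a wall $\fkh$ through $z$ separates $\fkc$ from $\fkc'$, then the parallel wall $\fkh^*$ through $v$ separates $\fkc^*$ from $\fkc'^*$. In particular $\fkc\mapsto\fkc^*$ is injective. Every wall through $v$ is $W_J$-conjugate to some $\fkh_O$ with $O\in K$, so $d(\fkh)\le d(\fkh^*)$ by \eqref{eq:dmax}. Hence $d(\fkc_0,\fkc)\le d(\fkc_0^*,\fkc^*)$, and the index for $z$ is at most the index for $v$. This completes the proof of Theorem A. \qed

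\begin{thebibliography}{GHKR10}

\bibitem[BGR16]{BGR}
N.~Bardy-Panse, S.~Gaussent and G.~Rousseau, \textsl{Iwahori--Hecke algebras for Kac--Moody groups over local fields}, Pacific J. Math. \textbf{285}, 1--61 (2016).

\bibitem[BP89]{BP}
A.~Borel and G.~Prasad, \textsl{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{69}, 119--171 (1989).

\bibitem[GL05]{GL}
S.~Gaussent and P.~Littelmann, \textsl{LS galleries, the path model, and MV cycles}, Duke Math. J. \textbf{127}, 35--88 (2005).

\bibitem[GHKR06]{GHKR06}
U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \textsl{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39}, 467--511 (2006).

\bibitem[GHKR10]{GHKR10}
U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \textsl{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos. Math. \textbf{146}, 1339--1382 (2010).

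\bibitem[HR08]{HR}
T.~Haines and M.~Rapoport, \textsl{On parahoric subgroups}, appendix to G.~Pappas and M.~Rapoport, \textsl{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219}, 118--198 (2008).

\bibitem[Ham15]{Ham}
P.~Hamacher, \textsl{The dimension of affine Deligne--Lusztig varieties in the affine Grassmannian}, Int. Math. Res. Not. (23), 12804--12839 (2015).

\bibitem[HV18]{HV}
P.~Hamacher and E.~Viehmann, \textsl{Irreducible components of minuscule affine Deligne--Lusztig varieties}, Algebra Number Theory \textbf{12}, 1611--1634 (2018).

\bibitem[He14]{He14}
X.~He, \textsl{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. (2) \textbf{179}, 367--404 (2014).

\bibitem[He16]{He16}
X.~He, \textsl{Hecke algebras and $p$-adic groups}, in Current developments in mathematics 2015, 73--135, Int. Press, 2016.

\bibitem[HZZ25]{HZZ}
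X.~He, R.~Zhou and Y.~Zhu, \textsl{Stabilizers of irreducible components of affine Deligne--Lusztig varieties}, J. Eur. Math. Soc. \textbf{27}, 2387--2441 (2025); arXiv:2109.02594.

\bibitem[KM08]{KM}
M.~Kapovich and J.~Millson, \textsl{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. \textbf{2}, 405--480 (2008).

\bibitem[Kos59]{Kos}
B.~Kostant, \textsl{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81}, 973--1032 (1959).

\bibitem[Kot97]{Kot}
R.~Kottwitz, \textsl{Isocrystals with additional structure. II}, Compositio Math. \textbf{109}, 255--339 (1997).

\bibitem[MST20]{MST}
E.~Mili\'cevi\'c, P.~Schwer and A.~Thomas, \textsl{Affine Deligne--Lusztig varieties and folded galleries governed by chimneys}, arXiv:2006.16288.

\bibitem[Nie22]{Nie}
S.~Nie, \textsl{Irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. \textbf{10}, 433--510 (2022); arXiv:1809.03683.

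\bibitem[PRS09]{PRS}
J.~Parkinson, A.~Ram and C.~Schwer, \textsl{Combinatorics in affine flag varieties}, J. Algebra \textbf{321}, 3469--3493 (2009).

\bibitem[Ric16]{Ric}
T.~Richarz, \textsl{On the Iwahori Weyl group}, Bull. Soc. Math. France \textbf{144}, 117--124 (2016).

\bibitem[Shi26]{Shi}
R.~Shimada, \textsl{On $\mathbb J$-strata with parahoric stabilizers in affine Deligne--Lusztig varieties}, arXiv:2606.03062.

\bibitem[Spr74]{Spr}
T.~A.~Springer, \textsl{Regular elements of finite reflection groups}, Invent. Math. \textbf{25}, 159--198 (1974).

\bibitem[Tit79]{Tits}
J.~Tits, \textsl{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, 29--69, Amer. Math. Soc., 1979.

\bibitem[Vie06]{Vie}
E.~Viehmann, \textsl{The dimension of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39}, 513--526 (2006).

\bibitem[XZ17]{XZ}
L.~Xiao and X.~Zhu, \textsl{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

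\bibitem[ZZ20]{ZZ}
R.~Zhou and Y.~Zhu, \textsl{Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. \textbf{8}, 149--241 (2020).

\bibitem[Zhu17]{Zhu}
X.~Zhu, \textsl{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. (2) \textbf{185}, 403--492 (2017).

\end{thebibliography}
\end{document}
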